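\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ar}{{\mathfrak a}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Polynomial images of Euclidean spaces with a thin end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
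We study Gamboa's problem of recognizing the polynomial images of Euclidean spaces, for connected open semialgebraic sets $S\subset\R^2$ with one end and arbitrary boundary. The relevant invariant is the exponent $\ar(S)$ with which the area of $S$ grows in large discs. If $S$ is a polynomial image, then $\ar(S)>0$ and no non-constant polynomial is bounded on $S$. We prove that {\em these two conditions are sufficient whenever $\ar(S)>\frac12$, and also whenever the end of $S$ surrounds a binomial curve $y=cx^{p/q}$}. Both cases include sets whose width tends to zero at infinity.

For an arbitrary end without bounded polynomials, we show that $\ar(S)>0$ holds exactly when the polynomial curves contained in $S$ sweep out an open set. As an application, {\em $\{x>1,\ y>0,\ |y^2-x^3|<x^e\}$ is a polynomial image if and only if $e$ exceeds Hall's exponent $\frac12$}.
\end{abstract}

\maketitle

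\section{Introduction}\label{s1}

By Tarski's theorem the image of a polynomial map $\R^m\to\R^n$ is {\em semialgebraic}, that is, a finite boolean combination of sets defined by polynomial equations and inequalities. The theorem does not say which semialgebraic sets arise. We call $S\subset\R^n$ a {\em polynomial image} if $S=f(\R^m)$ for some $m$ and some polynomial map $f$. A {\em semiline} is the image of a non-constant polynomial map $\R\to\R^n$, and a {\em domain} is a non-empty connected open semialgebraic set.

The following question shows the kind of difficulty we are concerned with.

\begin{prob}\label{probhall}
For which rational numbers $e<3$ is the domain
$$
\{x>1,\ y>0,\ |y^2-x^3|<x^e\}\subset\R^2
$$
a polynomial image?
\end{prob}

All these domains are Nash diffeomorphic to the plane and have a single point at infinity. For $e>0$ no non-constant polynomial is bounded on them. For $e<2$ their width tends to zero, so a polynomial parametrization must involve a large amount of cancellation. The general question was posed by Gamboa \cite{g} in 1990.

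\begin{prob}[Gamboa]\label{probg}
Decide which semialgebraic sets are polynomial images.
\end{prob}

\subsection{State of the art}

\subsubsection{Obstructions and constructions}
A polynomial image $S$ is connected and pure dimensional, any two of its points lie on a semiline inside $S$, and a polynomial that is bounded on $S$ is constant on $S$ \cite{fg1,fg2}. Fernando and Ueno \cite{fu1} proved that its set of points at infinity is connected. Jelonek \cite{j} studied the non-properness set of a real polynomial map, which constrains the boundary of the image. The growth of polynomials on planar tentacles was analyzed by Mondal and Netzer \cite{mn}.

Problem \ref{probg} is solved for curves \cite{fe1}. In higher dimension, the systematic constructions in the literature concern sets with piecewise linear boundary: convex polyhedra, their interiors and their complements \cite{fg1,u,fu2,fgu}. We know of no earlier construction for ends as thin as those of Problem \ref{probhall}.

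\subsubsection{Nash maps}
With Nash maps in place of polynomial maps the answer is complete. The Nash images of Euclidean spaces are the semialgebraic sets connected by analytic paths (Fernando \cite{fe2}), and the Nash images of closed balls are the compact ones among them (Carbone and Fernando \cite{cf}). In particular every domain is a Nash image, whatever its shape at infinity. We will see that for polynomial maps the size of the end is decisive.

\subsubsection{Differences of powers}
Davenport \cite{d} proved that $\deg(P^3-Q^2)>\frac12\deg P$ for non-constant complex polynomials with $P^3\neq Q^2$, as conjectured in \cite{bchs}. Stothers \cite{st} showed that the bound is attained, and Zannier \cite{z} treated arbitrary exponents. Pakovich and Zvonkin \cite{pz} describe the extremal pairs by weighted plane trees, and Orevkov \cite{o} applied Riemann's existence theorem to real polynomials $4P^3+27Q^2$. We use real extremal pairs to build branched coverings of $\R^2$.

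\subsection{Main results}
Let $B_r\subset\R^n$ be the open ball of radius $r$ centered at the origin. The {\em growth exponent} of a semialgebraic set $S\subset\R^n$ with non-empty interior is
$$
\ar(S):=\liminf_{r\to+\infty}\frac{\log\vol(S\cap B_r)}{\log r}\in[0,n].
$$
We say that $S$ has {\em one end} if $S\setminus B_r$ is non-empty and connected for all large $r$. Two sets {\em agree at infinity} if their symmetric difference is bounded.

\begin{defn}
A {\em horn} is a set
$$
H=\{(x,y)\in\R^2:\ x>R,\ |y-\phi(x)|<w(x)\},
$$
where $\phi$ and $w>0$ are continuous semialgebraic functions on $[R,+\infty)$. Its {\em width exponent} is the number $\theta\in\Q$ such that $w(x)/x^\theta$ has a finite non-zero limit at $+\infty$. A planar domain has a {\em binomial end} if, after a polynomial automorphism of $\R^2$, it agrees at infinity with a horn such that $\phi(x)=cx^\mu+O(x^\theta)$ for some $c\in\R$ and $\mu\in\Q$.
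\end{defn}

\subsubsection{The area criterion}
Our main result makes no assumption on the bounded part of the domain, which may have holes, slits and boundary curves of any genus with any singularities.

\begin{thm}[Area criterion]\label{main}
Let $S\subset\R^2$ be a domain with one end. Assume that $\ar(S)>\frac12$ or that $S$ has a binomial end. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $S$ is a polynomial image.
\item[(ii)] $\ar(S)>0$ and no non-constant polynomial is bounded on $S$.
\end{itemize}
If $\ar(S)>\frac12$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $S$ does not lie between two parallel lines.
\end{itemize}
\end{thm}

The implication (i)$\Rightarrow$(ii) holds for all semialgebraic sets with non-empty interior, in any dimension (Corollary \ref{nec}). Thus one case of Problem \ref{probg} remains open for planar domains with one end: the end is not binomial, no non-constant polynomial is bounded on $S$, and $0<\ar(S)\leq\frac12$ in every system of polynomial coordinates. We do not settle that case. We do prove that the threshold $\ar=0$ is the correct one for curves, for every end.

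\begin{thm}[Semilines]\label{main2}
Let $S\subset\R^2$ be a domain with one end on which no non-constant polynomial is bounded. The union of the semilines contained in $S$ has non-empty interior if and only if $\ar(S)>0$.
\end{thm}

\subsubsection{Key results}
Theorem \ref{main} rests on three constructions.
\begin{itemize}
\item Proposition \ref{cone} parametrizes the relevant part of a domain of $\R^n$ that contains a cone. It takes care of the bounded part of $S$.
\item Proposition \ref{thin} sweeps a thin horn by a polynomial family of nearly tangent lines. These cut long segments out of the horn, and the preimage of the horn in $\R^3$ contains a cone. This gives the exponent $\frac12$.
\item Proposition \ref{unfold} exhibits a binomial horn of width exponent $\theta>-1$ as the image of a horn of {\em positive} width exponent, under a branched covering of the plane whose Jacobian is a power of a linear form. This gives the sharp threshold.
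\end{itemize}
We make no attempt to minimize the dimension of the source.

\subsection{Two consequences}
The first one answers Problem \ref{probhall}: the condition is $e>\frac12$.

\begin{cor}\label{hall}
Let $p,q\geq2$ be coprime integers and let $e<p$ be rational. The domain $\{x>1,\ y>0,\ |y^q-x^p|<x^e\}$ is a polynomial image if and only if $e>p-1-\frac pq$.
\end{cor}

The second one concerns shrinking neighborhoods of an arbitrary branch.

\begin{cor}\label{tube}
Let $\phi$ be a continuous semialgebraic function on $[1,+\infty)$ such that $\phi(x)=O(x)$ and $\phi(x)-cx$ is unbounded for each $c\in\R$. Let $\delta\geq0$ be rational. The domain $\{x>1,\ |y-\phi(x)|<x^{-\delta}\}$ is a polynomial image if $\delta<\frac12$, and it is not if $\delta\geq1$.
\end{cor}

\subsection{Structure of the article}
Section \ref{s2} describes the ends of planar domains and proves the necessary conditions. Section \ref{s3} contains the first two constructions and Section \ref{s4} the third. Theorems \ref{main} and \ref{main2} are proved in Section \ref{s5}, and the two corollaries in Section \ref{s6}.

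\section{Ends, horns and preliminary results}\label{s2}

We use freely the basic theory of semialgebraic sets \cite{bcr}. In particular, near $+\infty$ a semialgebraic function of one variable is a convergent Laurent series in $x^{-1/M}$ for some $M\geq1$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ has a finite non-zero limit.

\subsection{The end of a planar domain}\label{ends}
Let $S\subset\R^2=\C$ be a domain with one end. Apply Hardt's triviality theorem to the distance to the origin. It shows that either $\R^2\setminus S$ is bounded, or $S$ agrees at infinity with a set
$$
\{re^{i\vartheta}:\ r>R,\ \vartheta_-(r)<\vartheta<\vartheta_+(r)\},\qquad 0<\vartheta_+-\vartheta_-\leq2\pi,
$$
bounded by two semialgebraic half-branches. The {\em opening} of $S$ is $2\pi$ in the first case and $\lim_{r\to+\infty}(\vartheta_+-\vartheta_-)$ in the second.

If both limits of $\vartheta_\pm$ lie in $(-\frac\pi2,\frac\pi2)$, the half-branches are graphs over the $x$-axis, so $S$ agrees at infinity with a horn. In particular, if the opening is zero, then after a rotation $S$ agrees at infinity with a horn such that $\phi,w=o(x)$.

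\subsection{Horns}\label{horns}
Let $H$ be a horn of width exponent $\theta$. We need three elementary facts.

\smallskip
\noindent(H1) {\em $\ar(H)>0$ if and only if $\theta>-1$. If $\phi,w=O(x)$, then $\ar(H)=\max\{0,1+\theta\}$.}

Indeed, the area of $H\cap\{x<r\}$ is $2\int_R^rw$, and $|y|$ is bounded on $H$ by a polynomial in $x$.

\smallskip
\noindent(H2) {\em The condition $\ar>0$ is invariant under polynomial automorphisms.}

An automorphism has constant Jacobian, and both it and its inverse have polynomial growth.

\smallskip
\noindent(H3) {\em Suppose $\phi\sim cx^\mu$ with $c,\mu>0$ and $\theta<\mu$. After exchanging $x$ and $y$, the set $H$ agrees at infinity with a horn whose data satisfy $\phi^*\sim(x/c)^{1/\mu}$ and $1+\theta^*=(1+\theta)/\mu$.}

The functions $\phi\pm w$ are eventually increasing. By the mean value theorem, their inverses differ at $y$ by a quantity $\asymp y^{(\theta+1-\mu)/\mu}$.

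\begin{lem}[Normal form]\label{normal}
Let $H$ be a horn on which no non-constant polynomial is bounded. After a polynomial automorphism, $H$ agrees at infinity with a horn such that either $\theta>0$, or $\theta\leq0$ and $\phi\sim x^{p/q}$ for some coprime integers $p,q\geq2$.
\end{lem}
\begin{proof}
Assume $\theta\leq0$. Fix a boundary branch $y=\psi(x)$ of $H$, and let $M$ be minimal such that $\psi$ is a Laurent series in $x^{-1/M}$. We argue by induction on $M$.

Subtracting from $y$ a polynomial in $x$, we may assume that $\psi$ has no terms with non-negative integer exponent. As $y$ is unbounded on $H$ and $w$ is bounded, $\psi$ is unbounded. After scaling $y$ we have $\phi\sim\psi\sim x^{p/q}$, where $p\geq1$ and $q\geq2$ are coprime and $q$ divides $M$. In particular $M>1$. If $p\geq2$, we are done.

If $p=1$, the branch is parametrized by $x=s^M$ and a Laurent series $y=s^{M/q}+\cdots$ in $1/s$. Hence $x$ is a Laurent series in $y^{-q/M}$ along it. Exchange the coordinates by (H3). Either the new width exponent is positive, or the induction hypothesis applies.
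\end{proof}

\subsection{Necessary conditions}
The next result is a metric counterpart of Davenport's inequality. In valuative terms it corresponds to the behavior of thinness under polynomial maps \cite{fj}.

\begin{prop}\label{volume}
Let $S\subset\R^n$ be semialgebraic. If the union of the semilines contained in $S$ has non-empty interior, then $\ar(S)>0$.
\end{prop}
\begin{proof}
Let $A_D$ be the set of points $\gamma(0)$, where $\gamma:\R\to S$ is a non-constant polynomial path of degree $\leq D$. The sets $A_D$ are semialgebraic, and their union is the union of the semilines in $S$. By Baire's theorem some $A_D$ has non-empty interior. By semialgebraic choice there exist an open ball $U$ and such paths $\gamma_z$, for $z\in U$, with $\gamma_z(0)=z$ and with coefficients that are Nash functions of $z$.

Put $G(z,t):=\gamma_z(t)$. For fixed $z$ and small $t\neq0$, the vectors $\partial G/\partial z_i$ form a basis and $\partial G/\partial t\neq0$. So we can freeze one coordinate of $z$ and obtain a Nash map $F(u,t)$, with $u$ in an open subset of $\R^{n-1}$, whose Jacobian $J$ is not identically zero.

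As $J$ is a polynomial in $t$, there exist a closed ball $K$ in the $u$-space and constants $c,t_0>0$ such that $|J|\geq c$ on $K\times[t_0,+\infty)$. On this set the fibers of $F$ are discrete and form a semialgebraic family, so they have at most $L$ points for some $L$. By the change of variables formula,
$$
\vol F(K\times[t_0,T])\geq\frac cL\vol(K)\,(T-t_0).
$$
The set on the left lies in $S\cap B_{CT^D}$ for a constant $C$. Thus $\ar(S)\geq1/D$.
\end{proof}

\begin{cor}\label{nec}
Let $S\subset\R^n$ be a polynomial image with non-empty interior. Then $S$ is a union of semilines, $\ar(S)>0$, and no non-constant polynomial is bounded on $S$.
\end{cor}
\begin{proof}
Write $S=f(\R^m)$. Each point of $\R^m$ lies on a line on which $f$ is not constant, so $S$ is a union of semilines and Proposition \ref{volume} applies. If a polynomial $P$ is bounded on $S$, then $P\circ f$ is constant. Hence $P$ is constant on an open set.
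\end{proof}

\section{Building polynomial images of horns}\label{s3}

\subsection{Domains that contain a cone}
Let ${\tt e}_1:=(1,0,\ldots,0)\in\R^n$. For $\Omega\subset\R^n$ denote
$$
\Omega^+:=\{z\in\R^n:\ z+t{\tt e}_1\in\Omega\text{ for all }t\geq0\}.
$$
The following proof combines Motzkin's elimination of inequalities \cite{m} with a device of Putnam \cite{pu}, which sends all unwanted values of the parameters to a harmless region. Its second step is a uniform variant of the polynomial curve selection used in \cite{fu3,cf}.

We use two results on subanalytic sets. A {\em quadrant} of $\R^n$ is a set defined by imposing one of the conditions $=0$, $>0$, $<0$ on each coordinate.
\begin{itemize}
\item {\em Rectilinearization} \cite[Thm.0.2]{bm}. If $\Omega\subset\R^n$ is subanalytic and $K\subset\R^n$ is compact, there are finitely many analytic maps $\pi_i:\R^n\to\R^n$ and compact sets $L_i$ such that $K\subset\bigcup_i\pi_i(L_i)$ and each $\pi_i^{-1}(\Omega)$ is a union of quadrants.
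\item {\em \L ojasiewicz's inequality} \cite[Thm.6.4]{bm}. If $f,g$ are continuous subanalytic functions on a compact subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|f|\geq c|g|^\ell$ for some $c>0$ and some integer $\ell\geq1$.
\end{itemize}

\begin{prop}\label{cone}
Let $\Omega\subset\R^n$ be a domain that contains a cone
$$
\Lambda:=\{z_1>R,\ |z_j|<z_1\text{ for }j=2,\ldots,n\},\qquad R>0.
$$
For each compact set $K\subset\R^n$ there exists a polynomial map $F:\R^m\to\R^n$ such that
$$
\Omega^+\cup(\Omega\cap K)\subset F(\R^m)\subset\Omega.
$$
\end{prop}
\begin{proof}
We may assume $\Omega\neq\R^n$. For $D\geq1$ let $V_D$ be the affine space of paths
$$
\gamma(t)=t^D{\tt e}_1+\sum_{j<D}c_jt^j,\qquad c_j\in\R^n.
$$
Define the semialgebraic sets
$$
U_D:=\{\gamma\in V_D:\ \gamma([0,+\infty))\subset\Omega\},\qquad E_D:=\{\gamma(0):\ \gamma\in U_D\}.
$$
Observe that $E_1=\Omega^+$. Substituting a power of $t$ shows that $E_D\subset E_{D'}$ if $D$ divides $D'$. So it is enough to prove the following two claims.

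\smallskip
\noindent{\sc Step 1.} {\em For each $D$ there is a polynomial map $F$ with $E_D\subset F(\R^m)\subset\Omega$.}

Consider the polynomial $N(\gamma):=2R+1+2\sum_j(1+\|c_j\|^2)$ on $V_D$. If $t\geq N(\gamma)$, then $\|\gamma(t)-t^D{\tt e}_1\|\leq t^D/4$. Therefore
\begin{equation}\label{escape}
\gamma(t)\in\Lambda\quad\text{for all $\gamma\in V_D$ and all $t\geq N(\gamma)$}.
\end{equation}
Since $\Omega$ is open, it follows that $U_D$ is open. By the finiteness theorem \cite[Thm.2.7.2]{bcr} we can write $U_D=\bigcup_i\bigcap_j\{f_{ij}>0\}$ with finitely many polynomials $f_{ij}$. Introduce new variables $v:=(v_{ij})$ and set
$$
h(\gamma,v):=\prod_i\sum_j\big(v_{ij}^2f_{ij}(\gamma)-1\big)^2,\qquad F(\gamma,v):=\gamma\big(N(\gamma)\,h(\gamma,v)\big).
$$
If $\gamma\notin U_D$, then $h(\gamma,v)\geq1$, so $F(\gamma,v)\in\Lambda$ by \eqref{escape}. If $\gamma\in U_D$, then $F(\gamma,v)\in\Omega$ because $Nh\geq0$. In this case $h(\gamma,v)=0$ for some $v$, and there $F(\gamma,v)=\gamma(0)$.

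\smallskip
\noindent{\sc Step 2.} {\em $\Omega\cap K$ is covered by finitely many of the sets $E_D$.}

Take $\pi_i$ and $L_i$ as in the rectilinearization theorem, and enlarge each $L_i$ to a closed cube. The set $\pi_i^{-1}(\Omega)$ is open and is a union of quadrants. Hence each of its points lies in the closure of an open quadrant contained in it. Fix one pair $(\pi,L)$ and one open quadrant $O\subset\pi^{-1}(\Omega)$, and put $Z:=L\cap\overline O$. As $Z$ is compact, it suffices to prove: {\em each $z_0\in Z$ has a neighborhood $W$ in $Z$ such that $\pi(W)\cap\Omega\subset E_D$ for some $D$.}

Pick $\sigma\in O$ and define $\alpha_z(t):=\pi(z+t\sigma)$. This point belongs to $\Omega$ for $z\in Z$ and $t>0$. By \L ojasiewicz's inequality,
\begin{equation}\label{loj}
\dist(\alpha_z(t),\R^n\setminus\Omega)\geq ct^\ell\quad\text{for }(z,t)\in Z\times[0,1].
\end{equation}
Let $T_z$ be the Taylor polynomial of degree $\ell$ of $\alpha_z$ at $t=0$. It depends continuously on $z$, and $\alpha_z-T_z=O(t^{\ell+1})$ uniformly on $Z\times[0,1]$.

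As $\Omega$ is connected, there is a continuous path $\alpha:[0,2]\to\R^n$ that equals $\alpha_{z_0}$ on $[0,\frac14]$ and satisfies $\alpha((0,2])\subset\Omega$ and $\alpha([\frac12,2])\subset\Lambda$. It obeys a bound like \eqref{loj} on $[0,2]$, with a smaller constant. Approximate the continuous map $(\alpha-T_{z_0})/t^{\ell+1}$ uniformly on $[0,2]$ by a polynomial path $\beta$. If the approximation is close enough, then $\gamma_0:=T_{z_0}+t^{\ell+1}\beta$ satisfies
$$
\dist(\gamma_0(t),\R^n\setminus\Omega)\geq c't^\ell\ \text{ on }[0,2],\qquad\gamma_0([\tfrac12,2])\subset\Lambda,
$$
for some $c'>0$. For large $D>\ell$, the path $\gamma:=\gamma_0+t^D{\tt e}_1$ belongs to $V_D$ and maps $(0,+\infty)$ into $\Omega$. Indeed:
\begin{itemize}
\item on $(0,\frac12]$ we have $t^D<c't^\ell$;
\item on $[\frac12,2]$ we add a positive multiple of ${\tt e}_1$ to a point of $\Lambda$;
\item on $[2,+\infty)$ the term $t^D{\tt e}_1$ dominates $\gamma_0$, so $\gamma(t)\in\Lambda$.
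\end{itemize}

Now put $\gamma_z:=\gamma+T_z-T_{z_0}\in V_D$. Then $\gamma_z(0)=\pi(z)$, and $\gamma_z-\alpha_z=O(t^{\ell+1})$ uniformly on $Z\times[0,1]$. By \eqref{loj} there is $t_0>0$ such that $\gamma_z((0,t_0])\subset\Omega$ for all $z\in Z$. The shifted path $\gamma(t_0+\cdot)$ lies in the open set $U_D$, so $\gamma_z(t_0+\cdot)\in U_D$ for all $z$ in a neighborhood $W$ of $z_0$. If $z\in W$ and $\pi(z)\in\Omega$, we conclude that $\gamma_z\in U_D$ and $\pi(z)\in E_D$.
\end{proof}

\subsection{Sweeping a horn}
A planar horn need not contain a cone. The following lemma produces one in $\R^3$ from a family of lines that cut long segments out of the horn.

\begin{lem}\label{sweep}
Let $H$ be a horn with data $\phi,w$. Let $\Phi_s:\R^2\to\R^2$, for $s\in\R$, be affine bijections whose coefficients are polynomials in $s$. Let
$$
\chi(s,z,\lambda):=s^Df(1/s,z/s,\lambda),
$$
where $D\geq1$ is an integer and $f$ is analytic near $\{(0,0)\}\times[-1,1]$. Assume that, as $s\to+\infty$, uniformly for $|z|\leq\sqrt s$ and $|\lambda|\leq1$:
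\begin{itemize}
\item[(a)] the point $\Phi_s(z,\chi(s,z,\lambda))$ lies on the curve $y=\phi(x)+\lambda w(x)$, and its abscissa tends to $+\infty$;
\item[(b)] $\partial\chi/\partial\lambda\sim cs^E$ for some $c\neq0$ and $E\geq1$.
\end{itemize}
Then each domain $S$ that agrees at infinity with $H$ is a polynomial image.
\end{lem}
\begin{proof}
Write $f(u,\zeta,0)=\sum f_{ij}u^i\zeta^j$ and consider the polynomial
$$
\Xi(s,z):=\sum_{i+j\leq D}f_{ij}s^{D-i-j}z^j.
$$
Taylor's formula gives $\chi(s,z,0)-\Xi(s,z)=O((1+|z|)^{D+1}/s)$. From now on $s:=t^{D+1}$, so this difference is bounded for $t$ large and $|z|\leq t$. Define the polynomial map
$$
g:\R^3\to\R^2,\qquad(t,z,v)\mapsto\Phi_s(z,\Xi(s,z)+v).
$$
The map $(t,z,v)\mapsto(t,g(t,z,v))$ is a homeomorphism of $\R^3$. Thus $\Omega:=g^{-1}(S)$ is homeomorphic to $\R\times S$, and it is a domain.

For $t$ large and $|z|\leq t$ let
$$
I(t,z):=\{\chi(s,z,\lambda)-\Xi(s,z):\ |\lambda|<1\}.
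$$
By (b) this is an open interval whose endpoints are $\sim\pm|c|s^E$, uniformly in $z$. By (a) we have $(t,z,v)\in\Omega$ whenever $v\in I(t,z)$. Since $s^E/t\to+\infty$, the domain $\Omega$ contains a cone $\{t>R,\ |z|<t,\ |v|<t\}$.

The endpoints of $I(t,0)$ are convergent Laurent series in $1/t$ that tend to $\pm\infty$. Hence $I(t,0)$ increases with $t$ for $t\geq t_0$, say, and
$$
\{(t,0,v):\ t\geq t_0,\ v\in I(t,0)\}\subset\Omega^+.
$$
For each $\lambda\in(-1,1)$, the path $t\mapsto\Phi_s(0,\chi(s,0,\lambda))$, $t\geq t_0$, lies in $g(\Omega^+)$ and runs to infinity along the curve $y=\phi(x)+\lambda w(x)$. Its initial point is bounded independently of $\lambda$. Consequently $S\setminus g(\Omega^+)$ is bounded.

As $g(0,\cdot,\cdot)$ is a homeomorphism of $\R^2$, this bounded set is contained in $g(\Omega\cap K)$ for some compact set $K$. If $F$ is given by Proposition \ref{cone}, the image of $g\circ F$ is $S$.
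\end{proof}

\begin{prop}[Wide horns]\label{wide}
A domain that agrees at infinity with a horn of width exponent $\theta>0$ is a polynomial image.
\end{prop}
\begin{proof}
Let $\phi$ and $w$ be Laurent series in $x^{-1/M}$. Take
$$
\Phi_s(z,y):=(s^M+z,y),\qquad\chi(s,z,\lambda):=(\phi+\lambda w)(s^M+z).
$$
Since $(s^M+z)^{1/M}/s$ is an analytic unit in $(1/s,z/s)$, the function $\chi$ has the form required in Lemma \ref{sweep}. Condition (a) is clear, and (b) holds with $E=M\theta$, which is a positive integer.
\end{proof}

For thinner horns we use lines that are almost tangent to the horn. Approximating a curve by tangent lines of integral slope is a classical device in lattice point problems \cite{hu}. Here $\R[s]$ plays the role of $\Z$.

\begin{prop}[Thin horns]\label{thin}
Let $H$ be a horn such that $\phi\sim c_0x^\nu$ with $c_0>0$ and $\nu>1$, and whose width exponent satisfies $\frac\nu2-1<\theta\leq0$. Each domain that agrees at infinity with $H$ is a polynomial image.
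\end{prop}
\begin{proof}
Let $\phi$ and $w$ be Laurent series in $x^{-1/M}$, so $M\nu,M\theta\in\Z$. Fix a multiple $D$ of $2M$ so large that
$$
E:=D\Big(1+\theta-\frac\nu2\Big)-1\geq1,
$$
and put $N:=D(\nu-1)$.

\smallskip
\noindent{\sc The lines.} For large $s$ let $\xi=\xi(s)$ be the large solution of $\phi'(\xi)=s^N$. Write $\phi'(x)=x^{\nu-1}\Psi(x^{-1/M})$, where $\Psi$ is analytic and $\Psi(0)>0$. In terms of $\tau:=\xi^{-1/M}$ the equation reads
$$
\tau\,\Psi(\tau)^{-1/(M(\nu-1))}=s^{-D/M}.
$$
So $\tau$ is analytic in $1/s$. Hence $\xi$ and $\phi(\xi)$ are convergent Laurent series in $1/s$, and $\xi\asymp s^D$. Let $Z\in\R[s]$ be the polynomial part of $\phi(\xi)-\xi\phi'(\xi)+s^2$, and define
$$
\Phi_s(z,x):=(x,\ s^Nx+Z(s)+z).
$$
For fixed $s$ and $z$ this parametrizes the tangent line to $y=\phi(x)$ at $\xi$, raised by the amount $h=s^2+z+O(1/s)$. It meets the curve $y=\phi(x)+\lambda w(x)$ where
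\begin{equation}\label{cross}
h=\phi(x)-\phi(\xi)-\phi'(\xi)(x-\xi)+\lambda w(x).
\end{equation}

\smallskip
\noindent{\sc The crossing point.} Put $\veps:=s^{1-D\nu/2}$, which is a positive integral power of $1/s$, and substitute $x=\xi(1+\veps\rho)$. By Taylor's formula,
$$
\phi(x)-\phi(\xi)-\phi'(\xi)(x-\xi)=\xi^\nu\veps^2\rho^2A(\tau,\veps\rho),
$$
where $A$ is analytic near the origin and $A(0,0)=c_0\nu(\nu-1)/2>0$. The quotient $\xi^\nu\veps^2/s^2$ is analytic in $1/s$ with positive limit. As $\theta\leq0$, the quotient $w(x)/s^2$ is analytic in $(1/s,\rho)$ and vanishes for $1/s=0$.

After division by $s^2$, \eqref{cross} is therefore an analytic equation in $(1/s,z/s,\lambda,\rho)$. For $1/s=0$ it reduces to $1=\kappa\rho^2$, with a constant $\kappa>0$. The implicit function theorem gives a solution $\rho(1/s,z/s,\lambda)$ that is analytic near $\{(0,0)\}\times[-1,1]$ and equals $\kappa^{-1/2}$ for $1/s=0$.

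The function $\chi:=\xi(1+\veps\rho)$ has the form required in Lemma \ref{sweep} and satisfies (a). Differentiating the equation with respect to $\lambda$ gives
$$
\frac{\partial\chi}{\partial\lambda}=\xi\veps\frac{\partial\rho}{\partial\lambda}=-\xi\veps\,\frac{w(\chi)/s^2}{2\sqrt\kappa+o(1)}\asymp s^{D+(1-D\nu/2)+D\theta-2}=s^E
$$
uniformly, so (b) holds as well.
\end{proof}

\subsection{Branched coverings}

\begin{lem}\label{cover}
Let $g:\R^2\to\R^2$ be a proper open polynomial map and let $S$ be a domain. Suppose there is a horn $H$ of positive width exponent such that $g(H)\subset S$ and $S\setminus g(H)$ is bounded. Then $S$ is a polynomial image.
\end{lem}
\begin{proof}
Let $\Omega$ be the connected component of $g^{-1}(S)$ that contains $H$. The set $g(\Omega)$ is open because $g$ is open, and it is closed in $S$ because $g$ is proper. Hence $g(\Omega)=S$.

Choose $r$ with $g^{-1}(S\setminus g(H))\subset B_r$. Each of the finitely many components of $\Omega\cap B_r$ can be joined to $H$ by a path in $\Omega$. Choose $r'\geq r$ such that $B_{r'}$ contains these paths, and let $S'$ be the component of $H\cup(\Omega\cap B_{r'})$ that contains $H$. Then $S'$ is a domain that agrees at infinity with $H$, so it is a polynomial image by Proposition \ref{wide}. Since $H\cup(\Omega\cap B_r)\subset S'\subset\Omega$, we have $g(S')=S$.
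\end{proof}

\begin{cor}\label{opening}
A planar domain with one end and positive opening is a polynomial image.
\end{cor}
\begin{proof}
We apply Lemma \ref{cover} to the map $g(z)=z^3$ of $\C$. If $\R^2\setminus S$ is bounded, take $H:=\{x>R,\ |y|<2x\}$ with $R$ large. Otherwise let $\omega$ be the opening, and rotate so that $\vartheta_\pm\to\pm\omega/2$. The region $\{r^{1/3}e^{i\vartheta/3}:\ r>R,\ \vartheta_-(r)<\vartheta<\vartheta_+(r)\}$ is bounded by half-branches with limit directions $\pm\omega/6$, and $0<\omega/6\leq\pi/3$. So it agrees at infinity with a horn of width exponent $1$, and a far part of this horn serves as $H$.
\end{proof}

\section{Unfolding binomial horns}\label{s4}

Throughout this section $p,q\geq2$ are coprime integers.

\subsection{Real Davenport--Zannier pairs}
Over $\C$ the next lemma is a case of Zannier's theorem \cite{z}. We need real coefficients and a parity condition, so we give a proof. It uses the weighted trees of \cite{pz} and the standard gluing of half-infinite cylinders, as in \cite{gt}.

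\begin{lem}\label{dz}
There exist arbitrarily large integers $k$ such that $(p+q)k$ is even, and monic polynomials $P,Q\in\R[t]$ of degrees $qk$ and $pk$ such that $pP'Q-qPQ'$ is a non-zero constant.
\end{lem}
\begin{proof}
We consider finite trees whose vertices are black or white, and whose edges join vertices of different colors and carry positive integer weights. The {\em weight} of a vertex is the sum of the weights of its edges. A vertex is {\em full} if it is black of weight $p$ or white of weight $q$. A {\em twig} is a tree with a root of weight $1$ in which all other vertices are full. Its color is the color of its root. To {\em attach} a twig to a vertex of the same color means to identify the root with that vertex.

\smallskip
\noindent{\sc Step 1.} {\em There are arbitrarily large twigs of both colors.}

Let $L>0$ be minimal with $L\equiv1\pmod p$ and $L\equiv0\pmod q$. Divide $[0,L]$ into black intervals $[0,1],[1,1+p],[1+p,1+2p],\ldots$, and also into white intervals $[0,q],[q,2q],\ldots$. Take the intervals as vertices. Join a black and a white interval if their interiors meet, with weight equal to the length of their intersection. This graph is connected. The two divisions have no common interior division point, so it has one edge fewer than it has vertices. It is a black twig with root $[0,1]$. White twigs are obtained symmetrically.

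Given a white twig, attach $q-1\geq1$ copies of it to the white end of an edge of weight $1$. The result is a larger black twig. The same works with the colors exchanged.

\smallskip
\noindent{\sc Step 2.} {\em There are arbitrarily large trees with an even number of vertices, all of them full, that can be drawn in the plane symmetrically with respect to a line.}

We start with a path drawn on the line.
\begin{itemize}
\item If $p$ and $q$ are odd, take a single edge of weight $1$. The weights missing at its two vertices are $p-1$ and $q-1$.
\item Otherwise assume by symmetry that $q$ is even, so $p\geq3$ is odd. Take a path with colors white, black, white, black and edge weights $2,1,1$. The missing weights are $q-2$, $p-3$, $q-2$ and $p-1$.
\end{itemize}
In both cases the missing weights are even, non-negative and not all zero. We fill them by attaching twigs in mirror pairs, one on each side of the line.

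Let $n$ be the number of vertices of such a tree. Adding up the weights in each color shows that there are $qk$ black and $pk$ white vertices for some $k$. So $n=(p+q)k$.

\smallskip
\noindent{\sc Step 3.} {\em The polynomials.}

For each black vertex take the half-cylinder $\{\operatorname{Im}\zeta\geq0\}/p\Z$, and for each white vertex take $\{\operatorname{Im}\zeta\leq0\}/q\Z$. Complete each of them to a closed disc by adding a center at infinity. Divide the boundary circle of the disc into arcs, one for each edge at the vertex, in the cyclic order of the edges and with lengths equal to their weights. For each edge, glue its two arcs by a translation.

We obtain a connected compact Riemann surface on which $\omega:=2\pi i\,d\zeta$ is a meromorphic form. Its poles are simple, with residue $p$ at the black centers and $-q$ at the white centers. Its zeros can only lie at the images of the endpoints of the arcs. Let $V\geq1$ be the number of these image points. The Euler characteristic is $V-(n-1)+n=V+1$, and it is at most $2$. Hence $V=1$ and the surface is a sphere. We identify it with $\C\cup\{\infty\}$ so that the distinguished point is $\infty$.

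The reflection of the tree preserves colors and weights and reverses cyclic orders. So it induces maps $\zeta\mapsto c-\overline\zeta$, with $c\in\R$, from each disc onto the disc of the reflected vertex, taking each arc onto the arc of the reflected edge. These maps are compatible with the gluing. They define an antiholomorphic involution that fixes $\infty$ and permutes the centers of each color. After an affine change of the coordinate $t$, this involution is $t\mapsto\overline t$.

Let $P$ and $Q$ be the monic polynomials with simple roots at the black and the white centers, respectively. They have real coefficients, and comparing residues gives
$$
\omega=\frac{pP'Q-qPQ'}{PQ}\,dt.
$$
As $\omega$ has no zeros in $\C$ and has poles at all the roots of $PQ$, the numerator is a non-zero constant.
\end{proof}

Write $n:=(p+q)k$. The polynomials of Lemma \ref{dz} are coprime. Integrating $\omega$ near $\infty$ gives
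\begin{equation}\label{contact}
\log Q(t)-\frac pq\log P(t)=c\,t^{-(n-1)}+O(t^{-n}),\qquad c\neq0.
\end{equation}

\subsection{The covering}

\begin{prop}[Unfolding]\label{unfold}
Let $H$ be a horn of width exponent $-1<\theta\leq0$ such that $\phi(x)=x^{p/q}+O(x^\theta)$. There exist a proper open polynomial map $g:\R^2\to\R^2$ and a horn $H'$ of positive width exponent such that $g(H')$ agrees at infinity with $H$.
\end{prop}
\begin{proof}
Put $\mu:=p/q$. Take $k,P,Q$ as in Lemma \ref{dz} with $qk(1+\theta)>1$, and define
$$
g(a,b):=\big(b^{qk}P(a/b),\ b^{pk}Q(a/b)\big).
$$
Its components are binary forms without common zeros outside the origin, so $g$ is proper. Its Jacobian is
$$
k\,b^{n-2}\,(pP'Q-qPQ')(a/b),
$$
which is a non-zero multiple of $b^{n-2}$.

\smallskip
\noindent{\sc The map near $b=0$.} Put $\tau:=b/a$ and write $g=(a^{qk}\alpha(\tau),a^{pk}\beta(\tau))$, where $\alpha(0)=\beta(0)=1$. By \eqref{contact},
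$$
\eta(\tau):=\beta(\tau)\alpha(\tau)^{-\mu}-1=c\,\tau^{n-1}+\cdots.
$$
Since $n-1$ is odd, $\eta$ is strictly monotone on an interval $|\tau|<\tau_0$, on which we may assume $\alpha>0$. The functions $x:=a^{qk}\alpha(\tau)$ and $\tau$ identify the sector $\Sigma:=\{a>0,\ |\tau|<\tau_0\}$ with $(0,+\infty)\times(-\tau_0,\tau_0)$. In these coordinates
\begin{equation}\label{model}
g(x,\tau)=\big(x,\ x^\mu(1+\eta(\tau))\big).
\end{equation}
So $g$ maps $\Sigma$ homeomorphically onto an open set that contains $\{x>0,\ |yx^{-\mu}-1|<\eta_0\}$ for some $\eta_0>0$. This set contains all of $H$ except for a bounded part.

\smallskip
\noindent{\sc The map is open.} By \eqref{model}, homogeneity and the formula for the Jacobian, $g$ is a local homeomorphism at each point other than the origin. Being proper with $g^{-1}(0)=\{0\}$, it maps $\R^2\setminus\{0\}$ onto an open and closed subset of $\R^2\setminus\{0\}$. Hence $g$ is surjective. Properness and $g^{-1}(0)=\{0\}$ now imply that $g$ is open at the origin too.

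\smallskip
\noindent{\sc The preimage of the horn.} By hypothesis,
$$
(\phi\pm w)x^{-\mu}-1=(c_\pm+o(1))\,x^{\theta-\mu},\qquad c_+\neq c_-.
$$
By \eqref{model}, for large $x$ the set $\Sigma\cap g^{-1}(H)$ is the region between two semialgebraic half-branches
$$
\tau=(d_\pm+o(1))\,x^{(\theta-\mu)/(n-1)},\qquad d_+\neq d_-.
$$
Along them $x\sim a^{qk}$. They are therefore graphs $b=(d_\pm+o(1))\,a^{\theta'}$, where
$$
\theta'=1-\frac{qk(\mu-\theta)}{n-1}=\frac{qk(1+\theta)-1}{n-1}>0.
$$
A far part of the region between these graphs is the required horn $H'$.
\end{proof}

\begin{example}
For $(p,q)=(3,2)$ and $k=2$ one can take $P=t^4+4t$ and $Q=t^6+6t^3+6$, which satisfy $3P'Q-2PQ'=72$. The covering is
$$
(x,y)=(a^4+4ab^3,\ a^6+6a^3b^3+6b^6),\qquad y^2-x^3=8a^3b^9+36b^{12}.
$$
It unfolds the domains of Problem \ref{probhall} with $\frac34<e\leq\frac32$. Exponents closer to $\frac12$ require larger trees.
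\end{example}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{nec} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. It remains to prove (i) in the following two cases.

\smallskip
\noindent{\sc Case 1.} {\em $\ar(S)>\frac12$ and {\rm(iii)} holds.}

By Corollary \ref{opening} we may assume that the opening is zero. After a rotation, $S$ agrees at infinity with a horn such that $\phi,w=o(x)$. By (H1) we have $1+\theta=\ar(S)>\frac12$. If $\theta>0$, apply Proposition \ref{wide}.

Suppose $\theta\leq0$. By (iii), $\phi$ is unbounded. After a reflection, $\phi\sim cx^\mu$ with $c>0$ and $0<\mu<1$. Exchange the coordinates and put $\nu:=1/\mu>1$. By (H3) the new width exponent satisfies
$$
1+\theta^*=\nu(1+\theta)>\frac\nu2.
$$
Now Proposition \ref{wide} applies if $\theta^*>0$, and Proposition \ref{thin} applies if $\theta^*\leq0$.

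\smallskip
\noindent{\sc Case 2.} {\em $S$ has a binomial end and {\rm(ii)} holds.}

By (H2), both (i) and (ii) are invariant under polynomial automorphisms. So we may assume that $S$ agrees at infinity with a horn $H$ such that $\phi=cx^\mu+O(x^\theta)$. By (H1) we have $\theta>-1$, and by Proposition \ref{wide} we may assume $\theta\leq0$.

As $y$ is unbounded on $H$, we have $c\neq0$ and $\mu>0$. Scale $y$ so that $c=1$, and write $\mu=p/q$ in lowest terms.
\begin{itemize}
\item If $q=1$, then $y-x^p$ is bounded on $S$, which contradicts (ii).
\item If $p=1$, then $y^q-x=O(x^{\theta+1-1/q})$ on $H$, so (ii) forces $1+\theta>1/q$. By (H3), exchanging the coordinates gives $1+\theta^*=q(1+\theta)>1$, and Proposition \ref{wide} applies.
\item If $p,q\geq2$, take $g$ and $H'$ as in Proposition \ref{unfold}. After removing a bounded part of $H'$, we have $g(H')\subset S$ and $S\setminus g(H')$ is bounded. Lemma \ref{cover} applies.\qedhere
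\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The `only if' part is Proposition \ref{volume}. Assume $\ar(S)>0$. If $S$ is a polynomial image, it is a union of semilines. So by Corollary \ref{opening}, Lemma \ref{normal}, Proposition \ref{wide}, (H1) and (H2), we may assume that $S$ agrees at infinity with a horn such that $-1<\theta\leq0$ and
$$
\phi(x)=x^\mu\Psi(x^{-1/M}),\qquad\mu=\frac pq,
$$
where $p,q\geq2$ are coprime, $\Psi$ is analytic and $\Psi(0)=1$. The idea is that rescaling turns $\phi$ into a small perturbation of $x^\mu$.

Take $k,P,Q$ as in Lemma \ref{dz} with $qk(1+\theta)>1$, and put $n:=(p+q)k$, $X_0:=P(t^M)$ and $Y_0:=Q(t^M)$. For monic real polynomials $X,Y$ of degrees $Mqk$ and $Mpk$, and for $\veps\in\R$, define
$$
L(X,Y,\veps):=\log Y-\mu\log X-\log\Psi(\veps X^{-1/M}).
$$
This is a convergent power series in $1/t$ without constant term. Its coefficients are polynomials in $\veps$ and in the coefficients of $X$ and $Y$. By \eqref{contact} we have $L(X_0,Y_0,0)=O(t^{-M(n-1)})$.

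The differential of $L$ with respect to $(X,Y)$ at this point is
$$
(\dot X,\dot Y)\mapsto\frac{X_0\dot Y-\mu Y_0\dot X}{X_0Y_0}.
$$
As $X_0$ and $Y_0$ are coprime, the numerator ranges over all polynomials of degree $<Mn$. Hence the first $Mn$ coefficients of $L$ are local coordinates on the space of pairs $(X,Y)$. The implicit function theorem gives an analytic family $(X_\veps,Y_\veps)$, for small $|\veps|$, such that $L(X_\veps,Y_\veps,\veps)=O(t^{-M(n-1)})$.

For small $\veps>0$ consider the polynomial path
$$
\gamma_\veps(t):=\big(\veps^{-M}X_\veps(t),\ \veps^{-M\mu}Y_\veps(t)\big).
$$
Along it $y/\phi(x)=\exp L(X_\veps,Y_\veps,\veps)$, so
$$
y-\phi(x)=O(t^{Mpk-M(n-1)})=O(t^{-M(qk-1)}),\qquad w(x)\asymp t^{Mqk\theta}.
$$
Since $qk(1+\theta)>1$, the first quantity is $o(w(x))$. These estimates are uniform for $\veps$ in a compact interval $J$ of small positive numbers. So there is $t_0$ such that $\gamma_\veps([t_0,+\infty))\subset S$ for all $\veps\in J$. Each of these sets is a semiline, parametrized by $\gamma_\veps(t_0+t^2)$.

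Finally, the Jacobian of $(\veps,t)\mapsto\gamma_\veps(t)$ is
$$
-M\veps^{-M-M\mu-1}\big(X_0Y_0'-\mu X_0'Y_0+O(\veps)\big),
$$
where $O(\veps)$ denotes a polynomial in $t$ whose coefficients are $O(\veps)$. By Lemma \ref{dz}, $X_0Y_0'-\mu X_0'Y_0$ is a non-zero multiple of $t^{M-1}$. So for small $\veps$ the Jacobian is a non-zero polynomial in $t$, and the image of $J\times[t_0,+\infty)$ has non-empty interior.
\end{proof}

\begin{remark}
The paths $\gamma_\veps$ are polynomial in $t$, but their dependence on $\veps$ is in general not polynomial. This is why the argument does not produce a polynomial parametrization in the case left open after Theorem \ref{main}. When $\Psi\equiv1$ one can take $X_\veps=X_0$ and $Y_\veps=Y_0$, and the family becomes polynomial in a power of $1/\veps$. This is the symmetry that Proposition \ref{unfold} exploits.
\end{remark}

\section{Two applications of the main results}\label{s6}

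\subsection{Neighborhoods of cuspidal curves}

\begin{proof}[Proof of Corollary \ref{hall}]
The domain $S$ in the statement is the horn bounded by the graphs
$$
y=(x^p\pm x^e)^{1/q}=x^{p/q}\pm\Big(\frac1q+o(1)\Big)x^\theta,\qquad\theta:=e-p+\frac pq.
$$
So it has a binomial end. By (H1), $\ar(S)>0$ if and only if $e>p-1-\frac pq$. The right-hand side equals $(pq-p-q)/q$, which is positive. By Theorem \ref{main} it remains to check: {\em if $e>0$, no non-constant polynomial $F$ is bounded on $S$.}

The polynomials $x^ay^b(y^q-x^p)^i$, with $a,i\geq0$ and $0\leq b<q$, form a basis of $\R[x,y]$. For $|\lambda|<1$ the curve $\{x>1,\ y>0,\ y^q-x^p=\lambda x^e\}$ lies in $S$. Along it such a basis element equals
$$
\lambda^i\,x^{a+bp/q+ei}\,(1+o(1)).
$$
Let $d$ be the largest exponent $a+bp/q+ei$ that occurs in the expansion of $F$. It is positive because $F$ is not constant. As $p$ and $q$ are coprime, $d$ and $i$ determine $a$ and $b$. Hence $F=(C(\lambda)+o(1))\,x^d$ along the curve, for a non-zero polynomial $C$. Choosing $\lambda$ with $C(\lambda)\neq0$ shows that $F$ is unbounded on $S$.
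\end{proof}

\subsection{Neighborhoods of arbitrary branches}

\begin{proof}[Proof of Corollary \ref{tube}]
By (H1) the growth exponent of the domain is $\max\{0,1-\delta\}$. If $\delta\geq1$, it is not a polynomial image by Corollary \ref{nec}. The hypothesis on $\phi$ says that no non-zero linear form is bounded on the domain, so condition (iii) of Theorem \ref{main} holds. If $\delta<\frac12$, the growth exponent exceeds $\frac12$, and that theorem applies.
\end{proof}

\end{document}
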